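\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\stX}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shM}{\mathcal{M}}
\newcommand{\shN}{\mathcal{N}}
\newcommand{\famF}{\mathcal{F}}
\newcommand{\famG}{\mathcal{G}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\twovee}{^{\vee\vee}}
\newcommand{\SHom}{\mathcal{H}om}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Refl}{Ref}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\divi}{div}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
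\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Cox rings via frames]{Cox rings of algebraic stacks via framed line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the theorem of Hochenegger, Martinengo and Tonini that every algebraic stack has a Cox ring of line bundles, which is unique when a certain $\Ext$-group vanishes. The proof rigidifies line bundles and splits two extensions with divisible kernel.

\noindent
The same argument applies to rank one reflexive sheaves on a noetherian normal algebraic stack, with no excellence hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

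Choose a line bundle $\shL_g$ in each class $g\in\Pic(\stX)$ of an algebraic stack $\stX$. To turn
\[
\bigoplus_{g\in\Pic(\stX)} H^0(\stX,\shL_g)
\]
into a ring, one needs isomorphisms $\shL_g\otimes\shL_h\to\shL_{g+h}$. Each of them is determined only up to a unit, and they must be chosen so that the product is associative and commutative. A ring obtained in this way is called a \emph{$\Pic$-Cox ring} of $\stX$.

The aim of this note is a simple proof of the following result, the main theorem of Hochenegger, Martinengo and Tonini \cite[Thm.~3.7]{HMT}; see Section~\ref{sec:pic}.

\begin{maintheorem}\label{thm:A}
Let $\stX$ be an algebraic stack or, more generally, a pseudo-algebraic fibered category. Then $\stX$ has a $\Pic$-Cox ring. Any two such rings are isomorphic as graded $H^0(\OO_\stX)$-algebras provided that
\[
\Ext^1(\Pic(\stX),H^0(\OO_\stX^*))=0.
\]
This condition is satisfied when
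\begin{itemize}
\item $\Pic(\stX)$ is free; or
\item $H^0(\OO_\stX^*)$ is divisible, for instance the multiplicative group of an algebraically closed field.
\end{itemize}
\end{maintheorem}

The proof also works for the group $\Refl_1(\stX)$ of classes of rank one reflexive sheaves; see Section~\ref{sec:ref}. For excellent stacks the resulting statement is \cite[Thm.~3.16]{HMT}.

\begin{maintheorem}\label{thm:B}
For a noetherian normal algebraic stack, Theorem~\ref{thm:A} remains true with $\Refl_1$ in place of $\Pic$.
\end{maintheorem}

The idea is to equip a line bundle with a \emph{frame}: a basis at every point of an atlas, with coefficients in a ring where all roots can be extracted. Between two framed line bundles there is at most one isomorphism, so every diagram of such isomorphisms commutes. It is therefore enough to choose the classes of the framed bundles additively, that is, to split the surjection
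\[
\Fr(\stX)\to\Pic(\stX)
\]
from the group of framed line bundles. Since roots can be extracted, its kernel is divisible, and so it splits. This is the whole existence proof. A second splitting shows that every multiplication arises in this way, and the $\Ext$-group can then be read off.

In \cite{HMT}, multiplications are identified with torsors under diagonalisable group schemes. A torsor is built from a free resolution of $\Pic(\stX)$ by reduction of the structure group, and uniqueness comes from a computation with cocycles. This extends the construction for varieties in \cite[\S1.4.2]{ADHL}, where a larger algebra is divided by an ideal of relations. The argument below needs no torsors, free resolutions, quotients of sheaves of algebras or cocycles. Its only outside input is the injectivity of divisible groups. It also gives the finer classification results \cite[Thm.~3.3 \& Cor.~3.5]{HMT}; see Theorem~\ref{thm:classification} and Proposition~\ref{prop:relative}.

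Rigidifying line bundles is a classical device. Our frames are a variant of Raynaud's rigidifications \cite{Raynaud}, \cite[\S8.1]{BLR}, which come with an exact sequence like \eqref{eq:four}. The closest precedent for Cox rings is the construction of Vezier \cite[\S2.1]{Vezier}, who rigidifies divisorial sheaves at the base point of a pointed normal variety, developing \cite[Constr.~1.4.2.3]{ADHL}. Rigidification at a base point requires a rational point and constant global units, and then leaves the group of classes unchanged. What we add is to let this group grow, but by a divisible subgroup. This removes both requirements and also yields the classification.

There are cohomological approaches as well. Torsors under groups of multiplicative type are classified by the exact sequence of \cite[Thm.~1.5.1]{CTS}; see \cite{DP} for the relation to Cox rings over nonclosed fields, and \cite{GMMGK} for a universal coefficient sequence for finite diagonalisable groups. Theorem~\ref{thm:A} can also be deduced from Deligne's description of strictly commutative Picard categories by two-term complexes \cite[\S1.4]{Deligne}. The map $\partial$ in \eqref{eq:four} may be viewed as an explicit complex of this kind. We use none of these results.

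The note is organised in two further sections. Section~\ref{sec:frames} recalls the definition of a Cox ring and introduces frames. Section~\ref{sec:cox} proves the two theorems and ends with a comparison with divisors.

\section{Families of sheaves, frames and divisible groups}
\label{sec:frames}

Throughout, $\stX$ is a \emph{pseudo-algebraic fibered category} \cite[Def.~2.1]{HMT}. Thus $\stX$ is fibered in groupoids over schemes and has an \emph{atlas}: a map $U\to\stX$ from a scheme whose base change to any scheme $V\to\stX$ is an fpqc covering of algebraic spaces. Every algebraic stack is of this kind. We fix an atlas and put
\[
A=H^0(\OO_\stX^*).
\]
This is the automorphism group of every line bundle on $\stX$. All groups and rings are commutative.

\subsection{Families and their Cox rings}

We use the definitions of \cite[\S2.1 \& \S3.1]{HMT}.

\begin{definition}\label{def:family}
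For a group $G$, a \emph{$G$-family} $\famF$ consists of finitely presented quasi-coherent sheaves $\famF_g$, for $g\in G$, an isomorphism $\xi_0\colon\OO_\stX\to\famF_0$, and maps
\[
\xi_{g,h}\colon\famF_g\otimes\famF_h\to\famF_{g+h},\qquad x\otimes y\mapsto xy,
\]
which induce isomorphisms $\famF_g\to\SHom(\famF_h,\famF_{g+h})$ and satisfy
\begin{equation}\label{eq:axioms}
(xy)z=x(yz),\qquad xy=yx,\qquad x\,\xi_0(1)=x
\end{equation}
on local sections. An \emph{isomorphism} of $G$-families is a collection of isomorphisms $\famF_g\to\famF'_g$ compatible with $\xi_0$ and all $\xi_{g,h}$.
\end{definition}

Until Section~\ref{sec:ref}, all families consist of line bundles. The condition on $\SHom$ then says that each $\xi_{g,h}$ is an isomorphism. We say that $\famF$ \emph{lifts} the homomorphism $G\to\Pic(\stX)$, $g\mapsto[\famF_g]$.

\begin{definition}
The \emph{Cox ring} of $\famF$ is the graded $H^0(\OO_\stX)$-algebra $\RR_\famF=\bigoplus_{g\in G}H^0(\famF_g)$. It is a \emph{$\Pic$-Cox ring} of $\stX$ if $G=\Pic(\stX)$ and $\famF$ lifts the identity.
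\end{definition}

\subsection{Generalities on divisible groups}

Products and quotients of divisible groups are divisible. By Baer's theorem \cite[Cor.~2.3.2]{Weibel}, a divisible group is injective: a homomorphism to it extends from a subgroup to the whole group. In particular, a surjection with divisible kernel splits. Moreover, if $A\subseteq B$ with $B$ divisible, then $B\to B/A$ is an injective resolution of $A$. So, by the definition of $\Ext$,
\begin{equation}\label{eq:ext}
\Ext^1(G,A)=\coker\bigl(\Hom(G,B)\to\Hom(G,B/A)\bigr).
\end{equation}

\begin{lemma}\label{lem:roots}
Every ring $R$ is a subring of a ring with divisible group of units.
\end{lemma}

\begin{proof}
Let $R^+=R[t_{a,n}\mid a\in R,\ n\geq1]/(t_{a,n}^n-a)$. The monomials in which each $t_{a,n}$ has exponent less than $n$ form an $R$-basis, so $R\subseteq R^+$. In the union of $R\subseteq R^+\subseteq R^{++}\subseteq\cdots$ every element has an $n$-th root for every $n$, and a root of a unit is a unit.
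\end{proof}

\subsection{Framed line bundles}
\label{sec:framed}

For each point $u\in U$ choose a ring $R_u\supseteq\OO_{U,u}$ as in Lemma~\ref{lem:roots}. Then
\[
B=\prod_{u\in U}R_u^*
\]
is divisible, and the natural map $A\to B$ is injective. Indeed, a function on $\stX$ which vanishes in every $R_u$ vanishes on $U$. It then vanishes on every scheme $V\to\stX$, because $V\times_\stX U\to V$ is faithfully flat. We regard $A$ as a subgroup of $B$.

\begin{definition}
For a line bundle $\shL$ on $\stX$, let
\[
\shL(u)=(\shL_{|U})_u\otimes_{\OO_{U,u}}R_u,
\]
a free $R_u$-module of rank one. A \emph{frame} of $\shL$ is a tuple $e=(e_u)_{u\in U}$, where $e_u$ is a basis of $\shL(u)$. No compatibility between different points is required. A \emph{framed isomorphism} $(\shL,e)\to(\shL',e')$ is an isomorphism $\shL\to\shL'$ on $\stX$ which takes $e$ to $e'$.
\end{definition}

Every line bundle has a frame, and $B$ acts simply transitively on its frames. The product of two framed line bundles is $(\shL\otimes\shL',e\otimes e')$. The natural associativity, commutativity and unit isomorphisms of the tensor product are framed, where $\OO_\stX$ carries the frame $1$. Hence the framed isomorphism classes $[\shL,e]$ form a group $\Fr(\stX)$, with inverses given by duals. We write it additively. The homomorphism
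\[
\partial\colon B\to\Fr(\stX),\qquad b\mapsto[\OO_\stX,b],
\]
satisfies $[\shL,be]=[\shL,e]+\partial b$.

\begin{lemma}\label{lem:key}
\leavevmode
\begin{enumerate}
\item Between two framed line bundles there is at most one framed isomorphism.
\item There is an isomorphism $\Fr(\stX)\simeq\Pic(\stX)\times B/A$ under which forgetting the frame is the first projection and $\partial b=(0,bA)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Two isomorphisms differ by some $a\in A$. If both are framed, then $ae=e$ for a frame $e$. So $a=1$ in $B$, and hence in $A$.

(2) The sequence
\begin{equation}\label{eq:four}
1\to A\to B\xrightarrow{\ \partial\ }\Fr(\stX)\to\Pic(\stX)\to0
\end{equation}
is exact: every line bundle has a frame, the frames of $\OO_\stX$ are the elements of $B$, and $(\OO_\stX,b)\simeq(\OO_\stX,1)$ exactly when $b\in A$. Thus $\Fr(\stX)\to\Pic(\stX)$ is a surjection with divisible kernel $B/A$, and it splits.
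\end{proof}

We fix an isomorphism as in (2) from now on.

\section{Existence and classification of Cox rings}
\label{sec:cox}

\subsection{The case of invertible sheaves}
\label{sec:pic}

A \emph{frame} $e$ of a $G$-family $\famF$ is a choice of a frame $e_g$ of each $\famF_g$ for which $\xi_0$ and all $\xi_{g,h}$ are framed, that is, $e_0=\xi_0(1)$ and $e_ge_h=e_{g+h}$. The \emph{class} of the framed family $(\famF,e)$ is the homomorphism
\[
G\to\Fr(\stX),\qquad g\mapsto[\famF_g,e_g].
\]

\begin{proposition}\label{prop:framed}
Let $G$ be a group.
\begin{enumerate}
\item Every homomorphism $s\colon G\to\Fr(\stX)$ is the class of a framed $G$-family $(\famF^s,e)$, which is unique up to framed isomorphism.
\item Every $G$-family $\famF$ has a frame $e$. Its frames are exactly the $\beta e=(\beta(g)e_g)_{g\in G}$ with $\beta\in\Hom(G,B)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose a representative $(\famF_g,e_g)$ of each $s(g)$. Since $s$ is a homomorphism, there are framed isomorphisms $\xi_0\colon\OO_\stX\to\famF_0$ and $\xi_{g,h}\colon\famF_g\otimes\famF_h\to\famF_{g+h}$. Each identity in \eqref{eq:axioms} equates two framed isomorphisms with the same source and target, so it holds by Lemma~\ref{lem:key}(1). If $(\famF',e')$ also has class $s$, there are framed isomorphisms $\famF_g\to\famF'_g$. For the same reason, they are compatible with $\xi_0$ and the $\xi_{g,h}$.

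(2) Let $E$ be the set of pairs $(g,v)$, where $g\in G$ and $v$ is a frame of $\famF_g$. By \eqref{eq:axioms}, the rule $(g,v)(h,w)=(g+h,vw)$ makes $E$ a commutative monoid with unit $(0,\xi_0(1))$. It is a group: if $w$ is any frame of $\famF_{-g}$, then $vw=b\,\xi_0(1)$ for some $b\in B$, and $(-g,b^{-1}w)$ is inverse to $(g,v)$. The projection $E\to G$ is surjective with kernel $B$, and a frame of $\famF$ is precisely a splitting of it. A splitting exists because $B$ is divisible, and the others are obtained by multiplying it by homomorphisms $G\to B$.
\end{proof}

\begin{theorem}\label{thm:classification}
For every homomorphism $\mu\colon G\to\Pic(\stX)$, the isomorphism classes of $G$-families lifting $\mu$ are in bijection with $\Ext^1(G,A)$. In particular, such a family exists.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:framed}, every $G$-family is isomorphic to some $\famF^s$. Replacing the frame $e$ by $\beta e$ replaces the class $s$ by $s+\partial\circ\beta$. So, by the same proposition, $\famF^s\simeq\famF^{s'}$ if and only if $s'=s+\partial\circ\beta$ for some $\beta\in\Hom(G,B)$.

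By Lemma~\ref{lem:key}(2), the family $\famF^s$ lifts $\mu$ exactly when $s=(\mu,\sigma)$ with $\sigma\in\Hom(G,B/A)$, and adding $\partial\circ\beta$ multiplies $\sigma$ by the image of $\beta$. The isomorphism classes therefore correspond to the elements of the cokernel \eqref{eq:ext}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Apply Theorem~\ref{thm:classification} to the identity of $\Pic(\stX)$, and note that isomorphic families have isomorphic graded Cox rings. The group $\Ext^1(\Pic(\stX),A)$ vanishes in the two listed cases, since free groups are projective and divisible groups are injective.
\end{proof}

The following relative version is not needed for Theorems~\ref{thm:A} and~\ref{thm:B}. We include it to recover \cite[Thm.~3.3]{HMT} as well.

\begin{proposition}\label{prop:relative}
Let $\mu\colon G\to\Pic(\stX)$ be a homomorphism, $H\subseteq G$ a subgroup and $\famF$ an $H$-family lifting $\mu_{|H}$. Consider pairs $(\famG,\theta)$, where $\famG$ is a $G$-family lifting $\mu$ and $\theta\colon\famG_{|H}\to\famF$ is an isomorphism. Such pairs exist, and their isomorphism classes are in bijection with $\Ext^1(G/H,A)$.
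\end{proposition}

\begin{proof}
Fix a frame of $\famF$, of class $(\mu_{|H},\tau)$. Given a pair $(\famG,\theta)$, call a frame of $\famG$ \emph{adapted} if it makes $\theta$ framed. Any frame of $\famG$ differs over $H$ from the fixed one by a homomorphism $H\to B$, and this extends to $G$. Hence adapted frames exist, and they form one orbit under $\Hom(G/H,B)$.

The class of an adapted frame is $(\mu,\sigma)$, where $\sigma\colon G\to B/A$ extends $\tau$. Conversely, by Proposition~\ref{prop:framed}(1) and Lemma~\ref{lem:key}(1), such a $\sigma$ determines a framed family $\famG$ up to framed isomorphism, and there is exactly one framed isomorphism $\theta\colon\famG_{|H}\to\famF$. So the isomorphism classes of pairs correspond to the extensions of $\tau$ modulo $\Hom(G/H,B)$. As $B/A$ is divisible, extensions of $\tau$ exist, and they form a coset of $\Hom(G/H,B/A)$. Now use \eqref{eq:ext} for $G/H$.
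\end{proof}

\begin{remark}
The isomorphism $\theta$ has to be part of the data. For $\stX=\Spec\QQ$ and $H=2\ZZ\subset G=\ZZ$, all $G$-families are isomorphic, while $\Ext^1(G/H,A)=\QQ^*/(\QQ^*)^2$ is infinite.
\end{remark}

\subsection{The case of reflexive sheaves}
\label{sec:ref}

Now let $\stX$ be a noetherian normal algebraic stack, and take a smooth atlas with $U$ noetherian and normal. A coherent reflexive sheaf has \emph{rank one} if it has rank one at the generic points of $U$.

We recall two standard facts about a noetherian normal scheme \cite[Cor.~1.2 \& Prop.~1.6]{Hartshorne}. The dual of a coherent sheaf is reflexive. A reflexive sheaf is torsion free, and its sections extend uniquely across closed subsets of codimension at least $2$. It follows that reflexive sheaves are free at the points of codimension at most $1$, and that a map between them is an isomorphism if it is one at these points.

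For rank one reflexive sheaves $\shL,\shM,\shN$ on $\stX$, put $\shL*\shM=(\shL\otimes\shM)\twovee$. This sheaf and $\SHom(\shL,\shM)=(\shL\otimes\shM^\vee)^\vee$ are reflexive of rank one, and their formation commutes with the flat pullback to $U$. Testing at the points of $U$ of codimension at most $1$ gives the following.
\begin{itemize}
\item The natural maps
\[
(\shL*\shM)*\shN\leftarrow(\shL\otimes\shM\otimes\shN)\twovee\to\shL*(\shM*\shN)
\]
and $\shL*\shL^\vee\to\OO_\stX$ are isomorphisms. So the isomorphism classes form a group $\Refl_1(\stX)$ under $*$.
\item The map $\OO_\stX\to\SHom(\shL,\shL)$ is an isomorphism. So the automorphism group of $\shL$ is $A$.
\item A map $\shL\otimes\shM\to\shN$ induces an isomorphism $\shL\to\SHom(\shM,\shN)$ if and only if it induces an isomorphism $\shL*\shM\to\shN$.
\end{itemize}
A map from a coherent sheaf to a reflexive one factors uniquely through the double dual. Hence a $G$-family of rank one reflexive sheaves amounts to isomorphisms $\OO_\stX\to\famF_0$ and $\famF_g*\famF_h\to\famF_{g+h}$ which are associative, commutative and unital. A \emph{$\Refl_1$-Cox ring} is the Cox ring of such a family lifting the identity of $\Refl_1(\stX)$.

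\begin{proof}[Proof of Theorem~\ref{thm:B}]
In Section~\ref{sec:framed}, let $u$ run only through the generic points of $U$, and let $R_u$ be an algebraic closure of the field $\OO_{U,u}$. The group $B$ is divisible, and $A\to B$ is still injective because $U$ is reduced. For rank one reflexive sheaves, $\shL(u)$ is one-dimensional and $(\shL*\shM)(u)=\shL(u)\otimes\shM(u)$, compatibly with the associativity, commutativity and unit isomorphisms. Together with the list above, these are all the properties of line bundles used in Sections~\ref{sec:framed} and~\ref{sec:pic}. The proofs there apply word for word with $*$ and $\Refl_1$ in place of $\otimes$ and $\Pic$.
\end{proof}

\subsection{Comparison with divisors}

Let $X$ be an integral noetherian normal scheme with function field $K$. As in the last proof, it suffices to frame line bundles at the generic point, with $B=\overline K^*$.

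If we used $K$ instead of $\overline K$, a frame would be a nonzero rational section, and $\Fr(X)$ would be the group of Cartier divisors. That group is torsion free, so its map to $\Pic(X)$ cannot split when $\Pic(X)$ has torsion. This is why the classical construction passes to a quotient algebra. Allowing roots of rational functions removes the obstruction.

\begin{example}
Let $D$ be a Cartier divisor whose class has order $n$, say $nD=\divi(f)$, and choose $r\in\overline K$ with $r^n=f^{-1}$. Since $f^{-1}$ generates $\OO_X(nD)$, the element $[\OO_X(D),r]$ of $\Fr(X)$ also has order $n$. The associated $\ZZ/n\ZZ$-family consists of the sheaves $\OO_X(iD)$ with frames $r^i$, for $0\leq i<n$. The only product preserving these frames sends sections $x,y$ of degrees $i,j$ to $xy$ if $i+j<n$, and to $fxy$ otherwise. This is the usual algebra of the cyclic cover defined by $f$.
\end{example}

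\end{document}
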